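\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\MV}{MV}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cA{{\mathcal A}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{exmpl}{Example}[section]

\begin{document}

\title[The height bound for the mixed sparse resultant]{An elementary proof of the height bound for the mixed sparse resultant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Sombra's bounds for the height and the Mahler measure of the mixed sparse resultant. From the theory of resultants it uses only the definition and the degree formula.
\end{abstract}

\maketitle

\setcounter{section}{1}

\section*{}

Let $\cA=(\cA_0,\dots,\cA_n)$ be a family of finite subsets of $\Z^n$. We regard a point of $\C^\cA:=\C^{\cA_0}\times\dots\times\C^{\cA_n}$ as a system $f=(f_0,\dots,f_n)$ of Laurent polynomials $f_i=\sum_{a\in\cA_i}f_{i\,a}\,x^a$, and we denote by $W_\cA\subset\C^\cA$ the set of systems having a common root in $(\C^\times)^n$. The mixed sparse resultant is the equation satisfied by these systems, see \cite{Sturmfels94}, \cite[Ch.~7]{CoLiOS98}. The size of its coefficients enters into estimates for the separation \cite{EmMoTs10} and the distribution \cite{DAGaSo14} of the roots of sparse systems.

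\medskip

Write $L_\cA\subset\Z^n$ for the lattice generated by the differences $a-a'$ of points lying in the same $\cA_i$. As in \cite{Sombra04}, the family is taken to be \emph{essential}: $L_\cA$ has rank $n$, and the lattice obtained in this way from any $j\le n$ of the supports has rank at least $j$. Let $Q_i\subset\R^n$ be the convex hull of $\cA_i$ and put
$$
MV_i(\cA):=\frac{1}{[\Z^n:L_\cA]}\,\MV(Q_0,\dots,Q_{i-1},Q_{i+1},\dots,Q_n),
$$
where the mixed volume is scaled so that $\MV(P,\dots,P)$ is $n!$ times the volume of $P$. We need two facts about essential families, namely the definition of the resultant and its degree.

\begin{itemize}
\item[(R1)] The Zariski closure of $W_\cA$ is an irreducible hypersurface defined over $\Q$. The resultant $\Res_\cA$ is its equation, irreducible over $\C$ and normalized, up to sign, to have coprime integer coefficients \cite[Sec.~1]{Sturmfels94}.
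\item[(R2)] $\Res_\cA$ is homogeneous of degree $MV_i(\cA)>0$ in the coefficients of $f_i$ \cite[Cor.~2.4]{PeSt93}.
\end{itemize}

The \emph{height} $h(G)$ of a nonzero complex polynomial $G$ is the logarithm of the largest modulus of a coefficient. Our purpose is to give a simpler proof of the following result \cite[Thm.~1.1]{Sombra04}.

\begin{thm}[Sombra]\label{h}
$$
h(\Res_\cA)\,\le\,\sum_{i=0}^n MV_i(\cA)\,\log(\#\cA_i).
$$
\end{thm}

Sombra raises the polynomials to the $k$-th power, applies the product formula of Pedersen and Sturmfels \cite[Prop.~7.1]{PeSt93}, and lets $k\to\infty$. This reduces the theorem to a preliminary bound $O(k^n\log k)$ for the height of the resultant of the $k$-fold sums of the supports, which he obtains in two ways. One starts from the unmixed case \cite{Sombra05}, which rests on Zhang's theorem on successive minima, and descends to the mixed case through initial forms of resultants and an inequality for the height of a factor. The other, which is the simplest earlier route known to us, combines the Canny--Emiris matrices of a coherent mixed subdivision \cite{CaEm00} with the comparison between height and Mahler measure. The theorem was later extended to arbitrary supports in \cite{DASo15}, and related bounds were derived from arithmetic intersection theory in \cite{MaSo19}.

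We keep Sombra's idea of taking powers, but we need none of the results on which his proof relies, apart from (R1) and (R2). The new step is to compare the system $f(x)^k$ with $g(x^k)$, for a fixed $g$ with nonzero resultant. The distance from $g(x^k)$ to the solvable systems does not depend on $k$, and so the comparison comes down to factoring a polynomial in one variable.

\medskip

The argument also covers the \emph{Mahler measure} $m(G)$, the mean of $\log|G|$ over the compact torus where all the variables have modulus $1$ \cite[Thm.~1.2]{Sombra04}.

\begin{thm}[Sombra]\label{m}
$$
m(\Res_\cA)\,\le\,\sum_{i=0}^n MV_i(\cA)\,\log(\#\cA_i).
$$
\end{thm}

What we actually prove is the pointwise inequality \cite[Lem.~1.3]{Sombra04} behind these two theorems. Set $\|f_i\|_1:=\sum_{a}|f_{i\,a}|$.

\begin{lem}\label{value}
For every $f\in\C^\cA$,
$$
|\Res_\cA(f)|\,\le\,\prod_{i=0}^n\|f_i\|_1^{MV_i(\cA)}.
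$$
\end{lem}

Each coefficient of a polynomial $G$ is the mean over the compact torus of $G$ divided by a monomial. Hence $h(G)$, like $m(G)$, is at most the maximum of $\log|G|$ on this torus. On the compact torus of $\C^\cA$ we have $\|f_i\|_1=\#\cA_i$, so Lemma~\ref{value} implies Theorems~\ref{h} and~\ref{m}.

\medskip

We now introduce the distance to the solvable systems. Let $|\cdot|$ be either the ordinary absolute value on $\C$ or a $p$-adic one, transported along a field isomorphism $\C\simeq\overline{\Q}_p$. The latter will serve only to show that a certain integer is $\pm1$. Set $\|f_i\|:=\sum_a|f_{i\,a}|$ in the first case and $\|f_i\|:=\max_a|f_{i\,a}|$ in the second, and put
$$
\|f\|:=\max_i\|f_i\|,\qquad
\delta_\cA(g):=\inf\{\|g-w\|\,;\,w\in W_\cA\}.
$$
For $x\in(\C^\times)^n$ and $u\in\C^{\cA_i}$ we have $|u(x)|\le\|u\|\max_{a\in\cA_i}|x^a|$, with equality when $u$ is a scalar multiple of a monomial attaining the maximum. So the distance from $g_i$ to the polynomials of $\C^{\cA_i}$ vanishing at $x$ is $|g_i(x)|/\max_{a\in\cA_i}|x^a|$, and
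\begin{equation}\label{dist}
\delta_\cA(g)=\inf_{x\in(\C^\times)^n}\ \max_{0\le i\le n}\ \frac{|g_i(x)|}{\max_{a\in\cA_i}|x^a|}.
\end{equation}

\begin{lem}\label{line}
Let $D$ be the total degree of $\Res_\cA$. For each of these absolute values and all $f,g\in\C^\cA$,
$$
\delta_\cA(g)^D\,|\Res_\cA(f)|\,\le\,\|f\|^D\,|\Res_\cA(g)|.
$$
Moreover, $\Res_\cA(g)=0$ if and only if $\delta_\cA(g)=0$.
\end{lem}

\begin{proof}
Both sides of the inequality are continuous, and a nonzero polynomial cannot vanish on a ball, so it is enough to treat a Zariski generic pair $(f,g)$. The set $W_\cA$ is constructible, being the projection of a variety. By (R1), the zeros of $\Res_\cA$ outside $W_\cA$ therefore lie in an algebraic subset of $\C^\cA$ of codimension at least $2$, which a generic line avoids. Thus
$$
\Res_\cA(g+tf)=\Res_\cA(f)\,\prod_{j=1}^D(t-t_j)
\qquad\text{with all }\ g+t_jf\in W_\cA.
$$
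Then $\delta_\cA(g)\le|t_j|\,\|f\|$ for every $j$, and we get the inequality by setting $t=0$.

Taking any $f$ with $\Res_\cA(f)\ne0$, we see that $\Res_\cA(g)=0$ implies $\delta_\cA(g)=0$. The converse holds because $\Res_\cA$ is continuous and vanishes on $W_\cA$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{value}]
For $k\ge1$ let $k\cA$ be the family of the $k$-fold sums $k\cA_i:=\cA_i+\dots+\cA_i$. The differences of $k\cA_i$ generate the same lattice as those of $\cA_i$, and its convex hull is $kQ_i$. Hence $k\cA$ is essential and, by (R2), $\Res_{k\cA}$ has total degree $k^nD$.

A system $g\in\C^\cA$ gives rise to two systems in $\C^{k\cA}$:
$$
g^k:=\big(g_i(x)^k\big)_{0\le i\le n},\qquad
g^{[k]}:=\big(g_i(x_1^k,\dots,x_n^k)\big)_{0\le i\le n}.
$$
We have $\max_{a\in k\cA_i}|x^a|=\max_{a\in\cA_i}|x^a|^k$, and the $k$-th power map of $(\C^\times)^n$ is onto. So \eqref{dist} gives, for each of our absolute values,
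\begin{equation}\label{scale}
\delta_{k\cA}(g^k)=\delta_\cA(g)^k,\qquad
\delta_{k\cA}(g^{[k]})=\delta_\cA(g).
\end{equation}
As functions of $g$, both $\Res_{k\cA}(g^k)$ and $\Res_{k\cA}(g^{[k]})$ are polynomials with integer coefficients. By \eqref{scale} and Lemma~\ref{line}, they have the same zeros as the irreducible polynomial $\Res_\cA$. Comparing degrees, we find
\begin{equation}\label{powers}
\Res_{k\cA}(g^k)=\alpha_k\,\Res_\cA(g)^{k^{n+1}},\qquad
\Res_{k\cA}(g^{[k]})=\beta_k\,\Res_\cA(g)^{k^n}
\end{equation}
with nonzero constants $\alpha_k,\beta_k$, which are integers by Gauss's lemma.

\smallskip

We claim that $\beta_k=\pm1$. Fix a prime $p$ and use the $p$-adic absolute value. Neither $\Res_\cA$ nor $\Res_{k\cA}$ is zero modulo $p$, and the residue field $\overline{\F}_p$ is infinite, so there are $g\in\C^\cA$ and $F\in\C^{k\cA}$ of norm at most $1$ with $|\Res_\cA(g)|=|\Res_{k\cA}(F)|=1$. A system at distance less than $1$ from $g$ has the same reduction as $g$, and hence a nonzero resultant. Thus $\delta_\cA(g)\ge1$. By \eqref{scale} and Lemma~\ref{line} for the family $k\cA$,
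$$
|\beta_k|=|\Res_{k\cA}(g^{[k]})|\,\ge\,\delta_\cA(g)^{k^nD}\,|\Res_{k\cA}(F)|\,\ge\,1.
$$
So no prime divides $\beta_k$, as claimed.

\smallskip

Now return to the ordinary absolute value. By multihomogeneity, it suffices to show that $|\Res_\cA(f)|\le1$ when $\|f\|\le1$. In this case $\|f^k\|\le1$ too, since the $\ell_1$-norm is submultiplicative. Fix any $g\in\C^\cA$ with $\Res_\cA(g)\ne0$, so that $\delta_\cA(g)>0$. Lemma~\ref{line} applied to $f^k$ and $g^{[k]}$, together with \eqref{scale} and \eqref{powers}, gives
$$
|\Res_\cA(f)|^{k^{n+1}}
\,\le\,|\Res_{k\cA}(f^k)|
\,\le\,\frac{|\Res_{k\cA}(g^{[k]})|}{\delta_{k\cA}(g^{[k]})^{k^nD}}
\,=\,\bigg(\frac{|\Res_\cA(g)|}{\delta_\cA(g)^D}\bigg)^{k^n}.
$$
Therefore
\begin{equation}\label{final}
|\Res_\cA(f)|^k\,\le\,\frac{|\Res_\cA(g)|}{\delta_\cA(g)^D}
\qquad\text{for all }k\ge1.
\end{equation}
The right-hand side does not depend on $k$, and so $|\Res_\cA(f)|\le1$.
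\end{proof}

\bigskip

We illustrate the inequality \eqref{final} in a small case.

\begin{exmpl}\label{square}
\emph{Bilinear systems.}
Let $\cA_0=\cA_1=\cA_2:=\{0,1\}^2$, so that $D=6$. Here $\Res_\cA=\pm(z_{00}z_{11}-z_{10}z_{01})$, where $z$ is the vector of signed maximal minors of the $3\times4$ matrix of coefficients. The system
$$
g:=(1,\ x_1+x_2,\ x_1x_2)
$$
has resultant $\pm1$. If $|x_1|$ and $|x_2|$ lie on the same side of $1$, one of the three quotients in \eqref{dist} equals $1$. If $|x_1|\ge1\ge|x_2|$, say, they are $1/|x_1|$, $|1+x_2/x_1|$ and $|x_2|$. With $r:=\max\{1/|x_1|,|x_2|\}$ and $\varphi:=(1+\sqrt5)/2$, the largest of them is at least $\max\{r,1-r^2\}\ge1/\varphi$, and all three equal $1/\varphi$ at $x=(\varphi,-1/\varphi)$. Hence $\delta_\cA(g)=1/\varphi$, and for $\|f\|\le1$ the inequality \eqref{final} reads $|\Res_\cA(f)|\le\varphi^{6/k}$.
\end{exmpl}

We close with the antecedents of the individual steps. Formula \eqref{dist} is a simple instance of the condition number theorems of numerical analysis, see \cite[Sec.~12.4]{BCSS98} and, for sparse systems, \cite{MaRo04}. Lemma~\ref{line} is a variant of the Ger\v{s}gorin-type argument of Hu, Huang, Ling and Qi recalled in the appendix. The substitution $x\mapsto x^k$ is suggested by the Tate-style construction of normalized heights on tori, as in \cite{DaPh99}. We claim no novelty for the identities \eqref{powers}. The first is a weak form of a special case of the product formula \cite{PeSt93}, \cite{DASo15}, and the second reflects the known behavior of the resultant under a change of lattice and of supports, see \cite{DAJeSo23}.

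\section*{Appendix: The dense case via the characteristic polynomial}

For comparison, we recall how Lemma~\ref{value} is obtained for dense supports. The argument is that of \cite[Prop.~10.1]{HHLQ11}, where the degrees are equal. It is not used above.

Let $f_0,\dots,f_n$ be forms of degrees $e_0,\dots,e_n\ge1$ in $x_0,\dots,x_n$, with $\|f_i\|_1\le1$. For the usual sign of the resultant, the polynomial
$$
\chi(t):=\Res(t\,x_0^{e_0}-f_0,\ \dots,\ t\,x_n^{e_n}-f_n)
$$
is monic. If $\chi(t)=0$, there is $x\ne0$ with $t\,x_i^{e_i}=f_i(x)$ for all $i$, and an index with $|x_i|$ maximal shows that $|t|\le1$. Hence $|\Res(f)|=|\chi(0)|\le1$.

In our notation, this is Lemma~\ref{line} for $g=(1,x_1^{e_1},\dots,x_n^{e_n})$, which satisfies $\delta_\cA(g)=|\Res_\cA(g)|=1$. For general supports the resultant may vanish on every system of monomials, as it does in Example~\ref{square}. In the proof of Lemma~\ref{value}, the systems $g^{[k]}$ take the place of the missing monomials.

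\end{document}
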